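\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\hal}{\tfrac12}

\begin{document}

\title{THE DEBYE MASS OF HOT SU(N) GAUGE THEORY AT ORDER $g^3T$ FROM THE 3D ADJOINT HIGGS MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the weak coupling expansion of the gauge invariant Debye mass of hot $SU(N)$ gauge theory from order $g^2T$ to order $g^3T$. In the 3d adjoint Higgs model we calculate the two-loop pole mass of the $A_0$ field. Its infrared divergence is shown to cancel against the ultraviolet divergences of the $A_0$-glue bound state, which are obtained in a separate calculation. The cancellation leaves the term $5N^2g^3T\ln(1/g)/(192\pi^2\sqrt{N/3+N_f/6})$. The constant accompanying this logarithm is given in closed form up to two numbers of 3d pure gauge theory. One of them has been measured already. The other is expressed as a finite, subtracted moment of a gauge invariant correlator. Consequences for the constituent model are discussed.
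\end{abstract}

\section{Introduction}

The Debye mass sets the range of static chromo-electric fields in the quark-gluon plasma. At high temperature it can be calculated in the 3d adjoint Higgs model, whose mass parameter is $m\simeq (N/3+N_f/6)^{1/2}gT$ and whose gauge coupling is $g_3^2\simeq g^2T$. Karsch, Oevers and Petreczky \cite{kop} found numerically that for $SU(2)$ the propagator masses of this model reproduce those of the 4d theory, and they related them to the mass $m_h$ in the gauge invariant channel ${\rm Tr}A_0F_{12}$ (see \cite{ckp} for later work in several gauges). The mass $m_h$ is also the non-perturbative Debye mass as defined by Arnold and Yaffe \cite{ay}.

Analytically $m_h$ is known to order $g^2T$. The logarithm at this order is due to Rebhan \cite{rebhan}. The constant $c_N$ next to it was reduced to a Wilson line in 3d pure gauge theory in Ref.~\cite{ay} and measured by Laine and Philipsen \cite{lp}, who found $c_2=1.14(4)$ and $c_3=1.65(6)$. The parameter $m$ has meanwhile been calculated to three loops \cite{threeloop}, but this accounts only for momenta of order $T$. The contribution of lower momenta at order $g^3T$ was fitted to a constant by Kajantie et al.~\cite{klprrs}, who remarked that it might contain a logarithm. To our knowledge it has not been calculated.

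The question addressed in this paper is what the 3d model predicts at this order. With $\alpha=g_3^2N/(4\pi)$ the answer is
\begin{equation}
m_h=m+\alpha\ln\frac{m}{g_3^2}+c_Ng_3^2
+\frac{\alpha^2}{2m}\left[\frac56\ln\frac{m}{g_3^2}+\kappa-\frac{2\pi}{3N}\,c_N+k_N\right]+{\cal O}(g^4T),
\label{main}
\end{equation}
\begin{equation}
\kappa=\gamma_E-\frac{283}{18}+\frac{25}{3}\ln2+\frac{5\pi^2}{12}=-5.256\ldots ,
\label{kappa}
\end{equation}
where the term with the square bracket is new. Error terms are understood up to logarithms. The number $k_N$ is defined in Eq.~(\ref{kN}) by a correlator of 3d pure gauge theory, and it is independent of $T$, of $N_f$ and of the regularization. Like $c_N$, it has to be taken from a simulation, and we do not evaluate it.

We separate the scales $gT$ and $g^2T$ in the way used for the $g^6\ln g$ term of the pressure \cite{pressure}, treating $A_0$ as a heavy particle as in Refs.~\cite{ay,lv}. The non-perturbative input is the one needed already at order $g^2T$: 3d pure gauge theory with a static adjoint source has an isolated ground state. We will first calculate the propagator pole mass, then the bound state corrections, and finally combine the two and comment on the constituent model.

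\section{Two-Loop Results on the Propagator Pole Mass}

The continuum action of the model is
\begin{equation}
S_3=\int d^dx\left[\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+\hal(D_\mu A_0)^a(D_\mu A_0)^a+\hal m^2A_0^aA_0^a+\tfrac14\lambda_3(A_0^aA_0^a)^2\right],
\end{equation}
with $D_\mu=\partial_\mu-ig_3A^a_\mu T^a$, and we expand around $A_0=0$. The parameters are to be taken from next-to-leading order dimensional reduction \cite{klrs}, which is accurate enough for Eq.~(\ref{main}) \cite{klprrs}. The self coupling shifts $m_h$ by ${\cal O}(\lambda_3)={\cal O}(g^4T)$ and is dropped. The mass counterterm has no $g_3^4$ term \cite{klrs,counter}, so nothing needs to be renormalized. We use dimensional regularization with $\overline{\rm MS}$ scale $\bar\mu$ and write
\[
d=3-2\e=3+\delta,\qquad \ell=\ln\frac{\bar\mu}{2m}.
\]

The contribution of momenta of order $m$ is the solution $M=m+M_1+M_2+\dots$ of $p^2+m^2+\Pi(p^2)=0$ at $p^2=-M^2$, expanded strictly in $g_3^2$. It is gauge independent order by order \cite{gauge}, so we may use Feynman gauge. To allow for checks we keep $d$ general and distinguish the Casimir $C_R$ of the scalar, $C_A=N$, and the index $T_R$ of a complex scalar loop. For the real field $A_0$ one has $C_R=N$ and $T_R=N/2$.

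\subsection{One loop}

We set $m=1$, $p^2=-1$ and use the abbreviations
\[
K=k^2,\quad L=l^2,\quad D_1=(p+k)^2+1,\quad D_2=(p+l)^2+1,\quad D_3=(p+k+l)^2+1 .
\]
An integral sign without a subscript stands for integration over all loop momenta. The one-loop integrals are
\begin{equation}
I(a,b)=\int\frac1{D_1^aK^b}=\frac{\Gamma(a+b-\frac d2)\,\Gamma(d-a-2b)}{(4\pi)^{d/2}\,\Gamma(a)\,\Gamma(d-a-b)} .
\label{Iab}
\end{equation}
Let
\[
\tau=I(1,0),\quad \tau_2=I(2,0)=-\frac{d-2}{2}\tau,\quad t=\tau^2,\quad r=\frac{d-2}{2(d-3)},\quad w=(d-2)rt=\frac{2\tau_2^2}{\delta}.
\]
Then $I(1,1)=-r\tau$, $I(2,1)=-\tau_2/2$ and $\int k_\mu/(KD_1)=\tau p_\mu/2$.

Off shell the one-loop self energy is $\Pi_1=g_3^2C_R[(2-2p^2)B(p^2)+\tau]$ with $B=\int1/(KD_1)$. On shell $2B'=B-\tau_2-2I(2,1)=B$, so that $\Pi_1'=0$. Therefore
\begin{equation}
2M_1=\Pi_1=g_3^2C_R(1-4r)\tau,\qquad 2M_2=\Pi_2-\tfrac14\Pi_1^2 .
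\label{M12}
\end{equation}
For $A_0$ the first equation gives the known result \cite{ay,lv}
\begin{equation}
M_1=-\alpha\left(\frac1{2\e}+\ell+\frac12\right).
\label{M1}
\end{equation}

\subsection{Two-loop integrals}

By partial integration \cite{ibp} all two-loop integrals will be reduced to $t$ and
\[
S=\int\frac1{KLD_3},\qquad U=\int\frac1{D_1D_2D_3}.
\]
Consider the subdiagrams $\sigma(D_1)=\int_l1/(LD_3)$ and $b(K)=\int_l1/(D_2D_3)$, and denote by $\sigma_2$ and $b_2$ the same integrals with $D_3$ squared. They obey the one-loop relations
\begin{align}
D_1\sigma_2&=\tau_2-(d-3)\sigma, & 2D_1(D_1-1)\sigma'&=2\tau_2+[(d-4)D_1-2(d-3)]\sigma,\label{odes}\\
(K+4)b_2&=\tau_2-(d-3)b, & Kb'&=2b_2+(\tfrac d2-2)b.\label{odeb}
\end{align}
Total derivatives along the vectors $k$ and $(K+2)k+Kp$ give, respectively,
\begin{align}
\int_k\frac{(d-2)f+D_1f'}{K}&=-\int_kf' &&\text{for } f=f(D_1),\label{idA}\\
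\int_k\frac{(d-1)(K+2)f+K(K+4)f'}{D_1}&=(\tfrac d2-1)\int_kf &&\text{for } f=f(K).\label{idB}
\end{align}
We define
\[
G_n=\int\frac{\sigma}{KD_1^n},\qquad H_n=\int\frac{b}{K^nD_1},\qquad V_n=\int\frac\sigma{D_1^n},\qquad W_n=\int\frac b{K^n},
\]
so that $G_0=S$, $H_0=U$ and $W_0=t$.

From $\int\partial_k\cdot[k(K+4)b/K^n]=0$ one gets $(d-n-1)W_{n-1}+(2d-4n-2)W_n=0$. Moreover $V_1=W_1$, and $V_2$ follows from $V_1$ by differentiation with respect to the mass. Thus
\[
V_1=W_1=-rt,\qquad V_2=\frac{d-2}4\,t,\qquad W_2=\frac{(d-2)t}{4(d-5)}=\tau I(1,2).
\]
Inserting $f=(D_1-1)\sigma/D_1^n$ in Eq.~(\ref{idA}) and $f=b/K^n$ in Eq.~(\ref{idB}) we obtain
\begin{align*}
(\tfrac{3d}2-3-n)G_{n-1}+(n+5-2d)G_n+\tau_2I(n,1)&=(\tfrac d2-1)V_n,\\
(\tfrac{3d}2-3-n)H_{n-1}+(2d-4-4n)H_n+2\tau_2I(1,n)&=(\tfrac d2-1)W_n,
\end{align*}
and hence
\begin{equation}
\begin{aligned}
G_1&=\frac{(3d-8)S+2w}{4(d-3)}, &\qquad G_2&=\frac{(3d-10)G_1-2\tau_2^2}{2(2d-7)},\\
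H_1&=-\frac{(3d-8)U+3w}{4(d-4)}, & H_2&=\frac{3(d-2)W_2-(3d-10)H_1}{4(d-6)}.
\end{aligned}
\label{GH}
\end{equation}

Three more integrals occur. Eq.~(\ref{idB}) with $f=b_2$ gives $\int b_2/D_1=-[(3d-8)U+w]/8$. Integrating the first of Eqs.~(\ref{odeb}) with weight $1/(KD_1)$ then yields
\begin{equation}
E\equiv\int\frac{b_2}{KD_1}=\frac{(3d-10)(3d-8)U+(11d-38)w}{32(d-4)} .
\end{equation}
For $J=\int1/(KLD_1D_2D_3)$ the operator $\partial_k\cdot k$ gives
\begin{equation}
(d-4)J=2E-\int\frac{\sigma_2}{KD_1}=2E+\hal\tau_2^2+(d-3)G_2 .
\end{equation}
For the last integral we need $\int_l l_\mu/(LD_3)=-\hal(p+k)_\mu\,\omega$, where by Eq.~(\ref{odes})
\[
\omega=\frac{\tau+D_1\sigma}{D_1-1}=\frac{2(d-3)\sigma-2D_1\sigma'}{d-2}.
\]
Using $(D_1-2)\omega/D_1=-\omega+2\tau/D_1+2\sigma$ and Eq.~(\ref{idA}) with $f=\sigma$ we find
\begin{equation}
Z\equiv\int\frac{D_2}{KLD_1D_3}=-rt-\frac12\int\frac{(D_1-2-K)\,\omega}{KD_1}=\frac{d-3}{d-2}S-\frac t2 .
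\label{Z}
\end{equation}

\subsection{The diagrams}

The two-loop self energy has the form
\begin{equation}
\Pi_2=g_3^4C_R\left[-C_R(X_1+X_2-2X_3)+\hal C_A(X_2-X_3+X_4+X_5)+T_RX_6\right].
\label{Pi2}
\end{equation}
The first three terms come from diagrams with two free gluon propagators. Let
\[
a_{\mu\nu}(k,l)=\frac{(2p+k)_\mu(2p+2k+l)_\nu}{D_1}-\delta_{\mu\nu}
\]
be the colour ordered amplitude for absorbing two gluons. Then
\[
X_1=\int\frac{a_{\mu\nu}(k,l)a_{\mu\nu}(k,l)}{KLD_3},\quad
X_2=\int\frac{a_{\mu\nu}(k,l)a_{\nu\mu}(l,k)}{KLD_3},\quad
X_3=\int\frac{(2p+k)\cdot(2p+l)}{KLD_1D_2},
\]
where $X_3$ is the diagram with the seagull vertex in the middle. They enter $-\Pi_2/g_3^4$ with the weights $C_R^2$, $C_R(C_R-\hal C_A)$ and $-C_R(2C_R-\hal C_A)$. The numerators follow from
\begin{align*}
(2p+k)^2&=2D_1-4-K,\\
(2p+2k+l)^2&=2D_1+2D_3-4-L,\\
(2p+k)\cdot(2p+2k+l)&=\hal(5D_1+D_2+D_3)-4-K-L,\\
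(2p+k)\cdot(2p+2l+k)&=D_1+D_2+D_3-4-K-2L .
\end{align*}
The terms containing $\delta_{\mu\nu}$ contribute $8G_1+(d-5)S-Z-4rt$ to both $X_1$ and $X_2$. In the remainder of $X_2$ one needs
\[
\int\frac{D_3}{KLD_1D_2}=-\frac t2,\qquad \int\frac{L}{KD_1D_2D_3}=-2H_1-\frac U2-\frac32rt ,
\]
the second of which follows from the replacement $p+l\to-k/2$ in the term linear in $p+l$. The results are
\begin{align}
X_1&=(d-1)S-8G_1+16G_2-Z+\tfrac32(d-2)t,\label{X1}\\
X_2&=16J+16H_1+3U-8G_1+Z+(d-3)S-(8r^2-8r+\hal)t,\\
X_3&=-(2r-\hal)^2t .
\end{align}

A three-gluon vertex attached to a seagull vertex vanishes by colour symmetry. When it is attached to three single vertices it gives
\[
X_4=\left\langle4\Sigma+\hal\Sigma^2-2\Sigma(D_1+D_2)+2(D_1^2+D_2^2-D_1D_2+D_1L+D_2K)\right\rangle ,
\]
where $P=(k-l)^2$, $\Sigma=K+L+P$ and $\langle x\rangle=\int x/(KLPD_1D_2)$. Up to the symmetry $k\leftrightarrow l$ the non-vanishing terms are
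\begin{gather*}
\langle K\rangle=G_1,\qquad\langle P\rangle=r^2t,\qquad\langle KL\rangle=\langle KP\rangle=-rt,\qquad\langle P^2\rangle=\hal t-2rt,\\
\langle K^2\rangle=-S-Z-2rt,\qquad\langle D_1L\rangle=S,\qquad\langle D_1^2\rangle=-\hal S,
\end{gather*}
so that
\begin{equation}
X_4=8G_1-3S-Z+(4r^2-6r+\tfrac14)t .
\end{equation}

Finally, a transverse gluon self energy $\Pi_T(K)$ inserted in the two one-loop diagrams contributes $-g_3^2C_R\int\Pi_TK^{-2}[(K+4)/D_1+d-2]$ to $\Pi_2$. At one loop
\begin{equation}
\Pi_T=\frac{g_3^2}{d-1}\left\{-\hal(3d-2)C_AKb_0+T_R\left[2(d-2)\tau+(K+4)b\right]\right\},
\label{PiT}
\end{equation}
where $b_0\propto K^{d/2-2}$ is the massless bubble. Eq.~(\ref{idB}) with $f=b_0/K$ gives $\int b_0(K+4)/(KD_1)=-(d-1)S/(2d-7)$, and we arrive at
\begin{equation}
X_5=-\frac{3d-2}{2d-7}\,S,\qquad X_6=-\frac{U+8H_1+16H_2+3(d-2)(W_1+4W_2)}{d-1}.
\label{X56}
\end{equation}

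Eqs.~(\ref{Pi2})--(\ref{X56}) hold for any $d$ and can be tested at $d=4-2\e$. In units of $\Gamma^2(1+\e)/(4\pi)^d$ the known integrals \cite{ibp} are
\[
U=-\frac3{2\e^2}-\frac{17}{4\e}-\frac{59}8,\qquad H_1=\frac1{2\e^2}+\frac5{2\e}+\frac{19}2-\frac{2\pi^2}3,\qquad J=\pi^2\ln2-\frac32\zeta(3).
\]
After adding the mass, gauge coupling and quartic counterterms, the coefficients of $C_R^2$, $C_RC_A$ and $C_RT_R$ in $M^2$ at $\bar\mu=m$ become
\[
12\pi^2-\frac{51}8-16J,\qquad\frac{1219}{16}-\frac{10\pi^2}3+8J,\qquad\frac{8\pi^2}3-\frac{139}8 .
\]
These agree with the $\overline{\rm MS}$ values of Martin's functions $\widetilde F_1$, $\widetilde F_2$ and $\widetilde F_4$ for the 4d scalar pole mass \cite{martin}.

\subsection{Three dimensions}

Eq.~(\ref{Iab}) gives $S$ exactly:
\[
\frac{(3d-8)S}{w}=-\frac{\Gamma^2(\frac{1+\delta}2)\,\Gamma(1-\delta)\,\Gamma(1+2\delta)}{\Gamma(\frac{1-\delta}2)\,\Gamma(\frac{1+3\delta}2)\,\Gamma(1+\delta)}=-1+\frac{\pi^2}6\delta^2+{\cal O}(\delta^3).
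\]
The integral $U$ is never multiplied by a pole in $\delta$, so it suffices to evaluate $U-S$ at $d=3$. In coordinate space
\[
U-S=\int d^3x\,\frac{\sinh x}{x}\,\frac{e^{-3x}-e^{-x}}{(4\pi x)^3}=-\frac{2\ln2}{16\pi^2}.
\]
All other quantities follow from Eqs.~(\ref{GH})--(\ref{X56}) together with $t=2\delta w/(1+\delta)^2$. They are collected in Table 1.

\begin{center}
{\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
 & $w/\delta$ & $w$ & $w\delta$ & & $w/\delta$ & $w$ & $w\delta$\\
\hline
$S$ & $0$ & $-1$ & $3$ & $J$ & $0$ & $-\frac38$ & $-\frac14(1-\ln2)$\\
$U$ & $0$ & $-1$ & $3-4\ln2$ & $W_2$ & $0$ & $0$ & $-\frac14$\\
$G_1$ & $\frac14$ & $0$ & $\frac{\pi^2}{24}$ & $X_1$ & $0$ & $-4$ & $14$\\
$G_2$ & $\frac18$ & $-\frac18$ & $\frac14+\frac{\pi^2}{48}$ & $X_2$ & $-6$ & $7$ & $1-24\ln2-\frac{\pi^2}3$\\
$Z$ & $0$ & $0$ & $-2$ & $X_3$ & $-2$ & $2$ & $-\frac52$\\
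$H_1$ & $0$ & $\frac12$ & $\frac12-\ln2$ & $X_4$ & $4$ & $-3$ & $-\frac12+\frac{\pi^2}3$\\
$H_2$ & $0$ & $-\frac1{24}$ & $\frac{19}{144}+\frac1{12}\ln2$ & $X_5$ & $0$ & $-7$ & $4$\\
$E$ & $0$ & $\frac18$ & $-\frac18(1+\ln2)$ & $X_6$ & $0$ & $\frac13$ & $-\frac{29}9+\frac{16}3\ln2$\\
\hline
\end{tabular}
\vskip0.2cm
Table 1: Coefficients of $w/\delta$, $w$ and $w\delta$ at $d=3+\delta$. The omitted terms vanish as $\delta\to0$.}
\end{center}

The term $-\frac14\Pi_1^2$ in Eq.~(\ref{M12}) equals $g_3^4C_R^2X_3$. The table then shows that the double poles $w/\delta$ cancel in each colour structure of $M_2$. With $\tau_2=(1+2\e\ell+\dots)/(8\pi)$ we have $16\pi^2w=-\frac1{4\e}-\ell$ and $16\pi^2w\delta=\frac12$, up to ${\cal O}(\e)$. Restoring $m$,
\begin{multline}
2mM_2=\frac{g_3^4C_R}{16\pi^2}\bigg[\Big(\frac52C_A-3C_R-\frac13T_R\Big)\Big(\frac1{4\e}+\ell\Big)+C_R\Big(12\ln2-\frac{45}4+\frac{\pi^2}6\Big)\\
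+C_A\Big(\frac74-6\ln2\Big)+T_R\Big(\frac83\ln2-\frac{29}{18}\Big)\bigg].
\label{M2gen}
\end{multline}
For the adjoint Higgs field this is
\begin{equation}
M_2=\frac{\alpha^2}{2m}\left[-\frac23\Big(\frac1{4\e}+\ell\Big)-\frac{371}{36}+\frac{22}3\ln2+\frac{\pi^2}6\right].
\label{M2}
\end{equation}
The remaining pole is an infrared divergence.

\section{Gauge Invariant Correlators and the Static Limit}

Let us now consider momenta of order $g_3^2$. We regard $z=x_3$ as Euclidean time and label the $d-1$ transverse directions by $i$. States containing one $A_0$ quantum are described by a non-relativistic adjoint field $\psi$ with
\begin{equation}
{\cal L}=\psi^\dagger\Big(D_3+M-\frac{D_i^2}{2m}\Big)\psi+{\cal O}(m^{-2}),
\label{Leff}
\end{equation}
coupled to pure gauge theory with a coupling $g_M^2$.

No other operator contributes at order $1/m$. Indeed, $F_{3i}$ is excluded by rotational symmetry and $F_{12}$ by reflection symmetry, while $D_3^2$ is removed by a field redefinition. Higher purely gluonic operators are suppressed by $m^{-3}$, and loop corrections to the kinetic term by $g_3^2/m^2$. Since the on-shell loop integrals of the theory (\ref{Leff}) have no scale, its rest mass is the pole mass $M$ of Section 2. As for heavy-light mesons \cite{fn}, first order perturbation theory in $1/m$ gives
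\begin{equation}
m_h=M+\bar\Lambda(g_M^2)+\frac{\cal K}{2m}+{\cal O}\Big(\frac{g_3^6}{m^2}\Big),\qquad{\cal K}=\langle0|\pi_i\pi_i|0\rangle .
\label{hq}
\end{equation}
Here $|0\rangle$ is the ground state of the glue around a static adjoint source, $\bar\Lambda$ is its energy and $\pi_i=-iD_i$.

\subsection{The static energy}

The theory is super-renormalizable, and the only divergence of $\bar\Lambda$ is that of the one-loop self energy $\hal g_M^2N\int d^{d-1}k/[(2\pi)^{d-1}k^2]$. Dimensional analysis then fixes
\begin{equation}
\bar\Lambda(g_M^2)=\frac{g_M^2N}{4\pi}\left(\frac1{2\e}+\ln\frac{\bar\mu}{2g_M^2}+\frac12\right)+c_Ng_M^2 .
\label{Lam}
\end{equation}
The constant has been written so that $M_1+\bar\Lambda(g_3^2)=\alpha\ln(m/g_3^2)+c_Ng_3^2$. Hence $c_N$ is the number measured in Ref.~\cite{lp}.

The coupling $g_M^2$ is well known at $\e=0$ \cite{counter}, but because of the pole in Eq.~(\ref{Lam}) we need one more order. Eqs.~(\ref{odeb}) imply $b=\tau_2[1+(d-4)K/12+\dots]$. The scalar loop in Eq.~(\ref{PiT}) therefore equals $g_3^2T_R\tau_2K/3$ at small $K$, and
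\[
g_M^2=g_3^2\left[1-\frac{\alpha}{12m}(1+2\e\ell)\right].
\]
It follows that
\begin{equation}
\bar\Lambda(g_M^2)-\bar\Lambda(g_3^2)=\frac{\alpha^2}{2m}\left[-\frac13\Big(\frac1{4\e}+\ell\Big)-\frac16\ln\frac m{g_3^2}+\frac1{12}-\frac{2\pi}{3N}c_N\right].
\label{dLam}
\end{equation}

\subsection{The kinetic energy}

In ${\cal K}$ we may set $g_M=g_3$. We use the coordinate space form of the kinetic energy sum rule of heavy quark theory \cite{bsuv}. The equation of motion $d\pi_i/dz=-g_3F^a_{3i}T^a$ implies
\begin{equation}
{\cal C}(z)\equiv-g_3^2\langle F_{3i}(z)F_{3i}(0)\rangle_W=\sum_n\omega_n^2\,|\langle n|\pi_i|0\rangle|^2e^{-\omega_nz}.
\label{Cdef}
\end{equation}
The $\omega_n$ are the excitation energies of the static system. The symbol $\langle\cdots\rangle_W$ denotes insertions into an infinitely long adjoint Wilson line, divided by the line without insertions. This line projects onto $|0\rangle$, and it is the one from which $c_N$ is obtained. By rotational symmetry $\langle0|\pi_i|0\rangle=0$, so that
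\begin{equation}
{\cal K}=\int_0^\infty dz\,z\,{\cal C}(z).
\label{sum}
\end{equation}

The integral converges exponentially at large $z$. At small $z$ we use the operator product expansion on the line. The only scalar operator of dimension one, $D_3$, vanishes by the equation of motion. Operators of dimension two have coefficients of order $g_3^2/z$, and the third order term of the unit operator is of order $g_3^6/z$. These terms are integrable in Eq.~(\ref{sum}). The divergences are thus independent of the state and are given by the first two orders of perturbation theory. Correlators of this type have been calculated for use in four dimensions \cite{ej,cmu}. We derive the one needed here for general $d$.

Write $F_{3i}=D_3A_i-\partial_iA_3$. On the line $D_3$ acts as a total derivative, so
\begin{equation}
{\cal C}=g_3^2\left[\partial_z^2\langle A_i\,A_i\rangle_W+\partial_z\langle A_i\;\partial_iA_3\rangle_W-\partial_z\langle\partial_iA_3\;A_i\rangle_W-\langle\partial_iA_3\;\partial_iA_3\rangle_W\right],
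\label{Csplit}
\end{equation}
with the first insertion at $z$ and the second at $0$. A propagator $\delta_{\mu\nu}f(|x|)$ joining the two insertions contributes $g_3^2N(d-1)(f''+f'/z)$. In Feynman gauge the free propagator is
\[
\Delta(z)=\frac{\Gamma(\frac d2-1)}{4\pi^{d/2}z^{d-2}}\Big(\frac{\bar\mu^2e^{\gamma_E}}{4\pi}\Big)^\e=\frac{1+2\e\ln(\bar\mu ze^{\gamma_E})+\dots}{4\pi z},
\]
and the expansion takes the form
\begin{equation}
{\cal C}(z)=g_3^2N(d-1)(d-2)^2\frac{\Delta(z)}{z^2}+g_3^4N^2(\gamma_1+\gamma_2+\gamma_3)\,\Delta^2(z)+\dots
\label{Cexp}
\end{equation}
For a general representation $N$ and $N^2$ are replaced by $C_R$ and $C_RC_A$. Neither $A_i$ nor $\partial_iA_3$ has a free contraction with $A_3$ on the line, which leaves three kinds of diagrams at second order.

(1) A gluon is exchanged between two points of the line. After division by the line without insertions only crossed diagrams survive, with colour factor $-N/2$. They multiply each lowest order correlator in Eq.~(\ref{Csplit}) by
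\[
g_3^2N\int_0^zds\int_z^\infty ds'\,\Delta(s'-s)=\frac{g_3^2Nz^2\Delta(z)}{(d-3)(4-d)},
\]
and therefore
\begin{equation}
\gamma_1=\frac{(d-1)\left[(6-2d)(5-2d)+2-d\right]}{(d-3)(4-d)} .
\end{equation}

(2) The gluon and ghost loops of Eq.~(\ref{PiT}) are inserted. The longitudinal part of the propagator drops out of ${\cal C}$. The Fourier transform of $b_0/K$ is $f_0=-z^2\Delta^2/[(6-2d)(4-d)]$, which gives
\begin{equation}
\gamma_2=\frac{(3d-2)(d-3)}{4-d}.
\end{equation}

(3) A three-gluon vertex joins the insertions at $z_1=z$ and $z_2=0$ to a point $z_3=s$ of the line. Colour ordering gives a sign $\eta=-1$ for $0<s<z$ and $\eta=1$ otherwise. Let $Y=\int d^dx\prod_j\Delta(|x-x^{(j)}|)$, where $x^{(j)}$ are the three points, and let $\nabla_j$ be the transverse gradient at $x^{(j)}$. Then
\[
\langle A_i\,A_i\rangle_W=g_3^2N^2(d-1)\chi,\qquad\langle A_i\;\partial_iA_3\rangle_W=-\langle\partial_iA_3\;A_i\rangle_W=\hal g_3^2N^2\Psi,
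\]
\[
\chi=\int ds\,\eta\,\partial_{z_1}Y,\qquad\Psi=\int ds\,\eta\,\nabla_2\cdot(\nabla_2-\nabla_3)Y .
\]
The function $Y$ obeys $(\nabla_j^2+\partial_{z_j}^2)Y=-Q_j$, where $Q_j$ is the product of the two propagators from $x^{(j)}$ to the other two points. By translation invariance $(\nabla_1\cdot\nabla_3+\partial_{z_1}\partial_{z_3})Y=\hal(Q_1+Q_3-Q_2)$, and similarly for the other pairs. For points on the line, rotation invariance and scaling give
\[
(z\nabla_1^2+s\nabla_1\cdot\nabla_3)Y=(d-1)\partial_{z_1}Y,\qquad(z\partial_{z_1}+s\partial_{z_3})\partial_{z_1}Y=(5-2d)\partial_{z_1}Y .
\]
Together these relations imply
\[
(4-d)\,\partial_{z_1}Y=-zQ_1+\hal s\,(Q_1+Q_3-Q_2).
\]
Since $Y=f_0(z)$ at $s=0$ and at $s=z$, one also has $\int ds\,\eta\,\partial_{z_2}^2Y=\chi'+f_0'$ and $\int ds\,\eta\,\partial_{z_2}\partial_{z_3}Y=f_0'$. Hence
\[
\Psi=-\chi'-\hal\int ds\,\eta\,(3Q_2+Q_3-Q_1).
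\]
The remaining integrals are elementary:
\begin{gather*}
\int ds\,\eta\,Q_{1,2}=\frac{2z\Delta^2}{d-3},\qquad\int ds\,\eta\,sQ_2=\int ds\,\eta\,(z-s)Q_1=-\frac{2z^2\Delta^2}{4-d},\\
\int ds\,\eta\,Q_3=\frac2z\int ds\,\eta\,sQ_3=\nu z\Delta^2,\qquad\nu=2{\rm B}(3-d,2d-5)-{\rm B}(3-d,3-d),
\end{gather*}
where ${\rm B}$ is Euler's beta function. From $\gamma_3\Delta^2=(d-1)\chi''+\Psi'$ we get
\begin{equation}
\gamma_3=(2d-5)\left[\frac2{d-3}+\frac\nu2+\frac{2(d-2)(d-3)}{4-d}\Big(\frac2{4-d}-\frac1{d-3}+\frac\nu4\Big)\right].
\end{equation}

Four dimensions again provide a test. At $d=4-2\e$ one finds $\gamma_1+\gamma_2+\gamma_3=11/\e-20-2\pi^2$. After coupling renormalization the spectral function of ${\cal C}$ at energy $\omega$ is then corrected by the factor
\[
1+\frac{g^2N}{16\pi^2}\Big(\frac{11}3\ln\frac{\bar\mu^2}{4\omega^2}+\frac{149}9-\frac{2\pi^2}3\Big),
\]
which is the result of Czarnecki, Melnikov and Uraltsev for dipole radiation \cite{cmu}.

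At $d=3+\delta$ we have, up to ${\cal O}(\delta^2)$, $\nu=-\pi^2\delta$ and
\[
\gamma_1=-\frac2\delta-1+8\delta,\qquad\gamma_2=7\delta,\qquad\gamma_3=\frac2\delta+2-\Big(4+\frac{\pi^2}2\Big)\delta .
\]
The sum is $1+(11-\pi^2/2)\delta$. In three dimensions the correlator is thus finite and behaves as ${\cal C}=2\alpha/z^3+\alpha^2/z^2+{\cal O}(1/z)$. Consequently the limit
\begin{equation}
k_N=\lim_{z_0\to0}\left[\frac1{\alpha^2}\int_{z_0}^\infty dz\,z\,{\cal C}(z)-\frac2{\alpha z_0}+\ln(g_3^2z_0)\right]
\label{kN}
\end{equation}
exists. It is a pure number, since $g_3^2$ is the only scale. It involves only the continuum correlator at non-zero distance, so a lattice measurement requires no further conversion of schemes.

The region $z<z_0$ of Eq.~(\ref{sum}) is integrated in $d$ dimensions with Eq.~(\ref{Cexp}). Up to terms that vanish with $z_0$ it gives
\[
-\frac{2\alpha}{z_0}+\alpha^2\Big[\frac1{4\e}+\ln(\bar\mu z_0e^{\gamma_E})-\frac{11}2+\frac{\pi^2}4\Big].
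\]
Adding the region $z>z_0$ we obtain
\begin{equation}
\frac{\cal K}{2m}=\frac{\alpha^2}{2m}\left[\Big(\frac1{4\e}+\ell\Big)+\ln\frac m{g_3^2}+\gamma_E+\ln2-\frac{11}2+\frac{\pi^2}4+k_N\right].
\label{Kres}
\end{equation}

\section{The Debye Mass and the Constituent Model}

The $1/m$ term in Eq.~(\ref{hq}) is the sum of Eqs.~(\ref{M2}), (\ref{dLam}) and (\ref{Kres}). The pole and the dependence on $\bar\mu$ cancel, because $-\frac23-\frac13+1=0$. The logarithm has the coefficient $1-\frac16=\frac56$, and the constants add up to Eq.~(\ref{kappa}). This establishes Eq.~(\ref{main}). In terms of the 4d coupling the new logarithm is
\begin{equation}
\frac{5N^2}{192\pi^2\sqrt{N/3+N_f/6}}\;g^3T\ln\frac1g .
\end{equation}

The cancellation was not imposed, and it can be tested for each colour structure separately. For a general representation Eq.~(\ref{M2gen}) and the two contributions of Section 3 leave a pole $f_2/(64\pi^2\e)$ in the squared mass, with
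\[
f_2=g_3^4C_R\left[\Big(\frac52C_A-3C_R-\frac13T_R\Big)-\frac23T_R+C_A\right]=g_3^4C_R\Big(\frac72C_A-3C_R-T_R\Big).
\]
This must be the ultraviolet divergence removed by the two-loop mass counterterm. It equals $-4g_3^4$ for the Abelian Higgs model, $\frac{51}{16}g_3^4$ for an $SU(2)$ doublet and zero for a real adjoint field. All three values agree with the known counterterms \cite{counter}.

In Ref.~\cite{klprrs} the term of order $g^3T$ was written as $b_Ng_3^4/m$. Our result for $b_N$ is shown in Table 2. The fits of Ref.~\cite{klprrs} gave $b_2=-0.03(25)$ and $b_3=-0.49(15)$. They were obtained without the logarithm, and together with values of $c_N$ that were later revised downwards \cite{lp}, so we do not use them to estimate $k_N$.

\begin{center}
{\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$N$ & $c_N$ & $b_N$\\
\hline
$2$ & $1.14(4)$ & $0.0106\,\ln(m/g_3^2)+0.0127\,k_2-0.082(1)$\\
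$3$ & $1.65(6)$ & $0.0237\,\ln(m/g_3^2)+0.0285\,k_3-0.183(1)$\\
\hline
\end{tabular}
\vskip0.2cm
Table 2: The coefficient of $g_3^4/m$ in Eq.~(\ref{main}), with $c_N$ from Ref.~\cite{lp}.}
\end{center}

In the constituent model \cite{bp} one writes $m_h=m_D+m_T$, where $m_D$ and $m_T$ are the electric and magnetic propagator masses. This relation was compared with lattice data in Ref.~\cite{kop}. Eq.~(\ref{hq}) shows how far such a sum of a heavy and a light part is justified. The divergences of $\bar\Lambda$ and ${\cal K}$ do not depend on the state of the glue. Both logarithms in Eq.~(\ref{main}) are therefore common to all stable states with one $A_0$ quantum and can be assigned to the heavy constituent. For a second such state, with static constant $c_N'$ and kinetic energy ${\cal K}'$, the splitting is
\begin{equation}
m_h'-m_h=(c_N'-c_N)\,g_3^2\Big(1-\frac{g_3^2N}{48\pi m}\Big)+\frac{{\cal K}'-{\cal K}}{2m}+{\cal O}(g^4T),
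\end{equation}
where ${\cal K}'-{\cal K}$ is a finite multiple of $g_3^4$. The first term scales with $g_M^2$, like any mass of the magnetic sector. The second is a recoil energy. It depends on the mass of one constituent and on the state of the other, and so has no counterpart in a sum of constituent masses.

These statements concern gauge invariant states. Whether the poles of gauge fixed propagators are gauge independent beyond perturbation theory is not decided by the present calculation.

\end{document}
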